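\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\cC{{\mathcal C}}
\newcommand\dd{\,\mathrm{d}}

\begin{document}
\title{Characterization of quasirandom permutation graphs by finitely many subgraph densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among inversion graphs of permutations, those of quasirandom permutations can be recognized from their four-vertex subgraphs.
We show that finitely many subgraph densities recognize them among all graphs.
In other words, the limit of the inversion graphs of uniformly random permutations is a finitely forcible graphon.
This settles a problem left open by Kr\'al' and Pikhurko and by Glebov, Grzesik, Klimo\v sov\'a and Kr\'al'.
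More generally, we prove that the graphon associated with every step permuton is finitely forcible.
\end{abstract}

\section{Introduction}

Some large random structures are determined by a bounded number of local statistics.
The classical example comes from the theory of \emph{quasirandom graphs} of R\"odl~\cite{Rod86}, Thomason~\cite{Tho87} and Chung, Graham and Wilson~\cite{ChuGW89}: a graph with the same numbers of edges and four-cycles as a binomial random graph has, asymptotically, all of its subgraph statistics.
Lov\'asz and S\'os~\cite{LovS08} proved a corresponding result for stochastic block models, and Lov\'asz and Szegedy~\cite{LovS11} began a systematic study of the models with this property.
Quasirandom permutations were introduced by Cooper~\cite{Coo04}.
They are characterized by the densities of $4$-point patterns~\cite{KraP13}, a fact that has its origins in statistics~\cite{Hoe48,Yan70}, and even by suitable sums of such densities~\cite{BerD14,Cha20,CruDN24}.
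This paper concerns an object that belongs to both theories, the inversion graph of a random permutation.

We first recall the terminology of combinatorial limits~\cite{HopKMRS13,Lov12}.
A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$, where $(\Omega,\nu)$ is a probability space.
The \emph{density} of a graph $F$ with vertices $1,\ldots,m$ in $W$ is
\[t(F,W)=\int_{\Omega^m}\prod_{ij\in E(F)}W(z_i,z_j)\dd z_1\cdots\dd z_m.\]
A finite graph is viewed as a graphon on its vertex set with the uniform measure.
Graphs $G_i$ \emph{converge} to $W$ if $t(F,G_i)\to t(F,W)$ for every $F$.
Two graphons are \emph{$k$-equivalent} if they give the same density to each graph with at most $k$ vertices, and \emph{equivalent} if this holds for all $k$.
A graphon is \emph{finitely forcible} if, for some $k$, every graphon that is $k$-equivalent to it is equivalent to it.

The \emph{inversion graph} of a permutation $\Pi$ joins the indices $i<j$ if $\Pi(i)>\Pi(j)$.
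A \emph{permuton} is a Borel probability measure $\mu$ on $[0,1]^2$ with uniform marginals.
It defines a graphon $W_\mu$ on the space $([0,1]^2,\mu)$ by
\[W_\mu\big((x,y),(x',y')\big)=\begin{cases}1&\mbox{if $(x-x')(y-y')<0$,}\\0&\mbox{otherwise.}\end{cases}\]
If a sequence of permutations converges to $\mu$, then their inversion graphs converge to $W_\mu$.
The sequence is \emph{quasirandom} if its limit is the uniform permuton $\lambda$.

The problem that we solve is the following:
\emph{Is the graphon $W_\lambda$ finitely forcible?}
Kr\'al' and Pikhurko~\cite{KraP13} came across this question as a possible approach to quasirandom permutations and left it open.
Glebov, Grzesik, Klimo\v sov\'a and Kr\'al'~\cite[Sections 1 and 6]{GleGKK15} put $W_\lambda$ forward as a candidate for a finitely forcible ``two-dimensional'' graphon, and expressed the belief that some permutons do yield such graphons.

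When only inversion graphs are allowed to compete, four vertices are enough.
The degree of $i$ in the inversion graph of $\Pi$ has the parity of $\Pi(i)-i$.
So the $4$-point permutations whose inversion graphs have all degrees of the same parity are $1234$, $1432$, $2143$, $2341$, $3214$, $3412$, $4123$ and $4321$.
These form one of the forcing sets of Chan, Kr\'al', Noel, Pehova, Sharifzadeh and Volec~\cite[Theorem~7]{Cha20}, whose result can therefore be stated as follows.

\begin{theorem}[Chan et al.~\cite{Cha20}]
\label{thm:sum}
Let $\mu$ be a permuton, and consider the graph that $W_\mu$ induces on four independent $\mu$-random points.
The probability that all its degrees have the same parity is at least $1/3$, with equality if and only if $\mu=\lambda$.
\end{theorem}

The difficulty is that a competing graph does not come with two linear orders on its vertices.
The existence of these orders cannot be secured by forbidding finitely many induced subgraphs: no cycle of length at least five is an inversion graph, while all proper induced subgraphs of a cycle are.
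Nor does finite forcibility pass from permutons to graphons in general, since some finitely forcible permutons $\mu$ have a graphon $W_\mu$ that is not finitely forcible~\cite{GleGKK15}.
Finitely forcible graphons of large dimension are known~\cite{GleKK19}, and every graphon appears inside a finitely forcible one~\cite{CooKM18,KraLNS20}.
However, these constructions add auxiliary vertices that encode the structure, so they do not decide whether a given graphon is finitely forcible.

We answer the question in the affirmative, and for a wider class.
A \emph{step permuton} is a permuton that has a constant density on each cell of a finite rectangular grid.
The cells may have different sizes, and the density may be zero on some of them.

\begin{theorem}
\label{thm:main}
The graphon $W_\mu$ is finitely forcible for every step permuton $\mu$.
In particular, $W_\lambda$ is finitely forcible.
\end{theorem}

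For the uniform permuton, this gives the following characterization.

\begin{theorem}
\label{thm:graphs}
There exist an integer $K$ and a finite linear combination $\Phi$ of subgraph densities, non-negative on all graphs, such that the following statements are equivalent for every sequence $(G_i)_{i\in\NN}$ of graphs whose orders $n_i$ tend to infinity.
\begin{itemize}
\item[(a)] $t(F,G_i)\to t(F,W_\lambda)$ for every graph $F$ with at most $K$ vertices.
\item[(b)] $\Phi(G_i)\to 0$.
\item[(c)] There is a quasirandom sequence $(\Pi_i)_{i\in\NN}$ of permutations such that $G_i$ becomes isomorphic to the inversion graph of $\Pi_i$ after adding and deleting $o(n_i^2)$ edges.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} follows from Lemma~\ref{lm:zeroone} and Theorems~\ref{thm:frame} and~\ref{thm:recon}.
The proof does not give an explicit value of $K$.

Our method is the one used in~\cite{Cha20} for permutons.
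There, two roots cut the square into rectangles, and uniform marginals turn the masses of these rectangles into side lengths.
The resulting identity is forced at almost all choices of the roots because its square has integral zero.
We carry this out with more roots, arranged so that enough rectangles can be identified from adjacency alone.
This produces coordinates for the vertices of an arbitrary competing graphon, and Theorem~\ref{thm:sum} then determines their distribution.
The calculus of rooted densities is that of Razborov~\cite{Raz07} and of Lov\'asz and Szegedy~\cite{LovS11}; the latter paper also uses nested neighborhoods to force half graphs, as we do in Lemma~\ref{lm:nested}.
Roots serve to label the parts of a graphon already in~\cite{LovS08}.

\section{Notation}
\label{sec:notation}

We will show in Lemma~\ref{lm:zeroone} that it is enough to consider graphons with values in $\{0,1\}$.
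For such a graphon $W$, we say that $z$ and $z'$ are \emph{adjacent} if $W(z,z')=1$.
If $F$ is a graph with vertices $1,\ldots,m$ and $j\le m$, the \emph{rooted density} of $F$ at $(z_1,\ldots,z_j)$ is obtained by omitting the integrations over $z_1,\ldots,z_j$ in the definition of $t(F,W)$.
A \emph{rooted graphon} is a pair $(W,r)$, where $W$ is a $\{0,1\}$-valued graphon on $\Omega$ and $r\in\Omega^n$ is a tuple of \emph{roots}.
Two rooted graphons with $n$ roots are \emph{$k$-equivalent} if every graph with $n$ roots and at most $k$ further vertices has the same rooted density in both.

An \emph{expression} is a formula built from real numbers and symbols $W(u,v)$, where $u$ and $v$ are distinct variables, by addition, multiplication, and integration over a variable.
We reserve $n$ variables for the roots; the other variables that are not integrated are \emph{free}.
Using $W^2=W$ and Fubini's theorem, every expression can be expanded into a linear combination of rooted densities.
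Its \emph{size} is the largest number of vertices, other than the $n$ roots, in a graph of this expansion.
The size of a product is at most the sum of the sizes, and taking linear combinations or integrals does not increase the size.
We write $\int f$ for the integral of $f$ over all its free variables.

\begin{lemma}
\label{lm:transfer}
Consider two $k$-equivalent rooted graphons and an expression $f$ of size at most $k/2$.
Then $\int f$ has the same value in both.
If $f$ vanishes almost everywhere in one of them, then it does so in the other.
\end{lemma}

\begin{proof}
Both $\int f$ and $\int f^2$ are linear combinations of rooted densities of graphs with at most $k$ vertices other than the roots.
\end{proof}

For the rest of the paper, we fix a step permuton $\mu$ and write $U=W_\mu$.
By merging columns and rows of its grid, we may assume that any two neighboring columns have different densities in some row, and vice versa.
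An open cell of positive density is \emph{occupied}; each row and each column contains an occupied cell.
Let $h_i$ be the height of the $i$-th row and let $\gamma_i(x)$ be the density of $\mu$ in this row, as a function of the first coordinate.
For an interval $J$, put $\gamma_i(J)=\int_J\gamma_i$.
Since the marginals are uniform,
\begin{equation}
\label{eq:marginals}
\gamma_i([0,1])=1\quad\mbox{for every $i$,}\qquad\mbox{and}\qquad\sum_i h_i\gamma_i(x)=1\quad\mbox{for almost every $x$.}
\end{equation}

Consider the $n$-tuples of points in occupied cells with pairwise distinct first coordinates and pairwise distinct second coordinates.
Two such tuples belong to the same \emph{chamber} if their corresponding points lie in the same cells and are ordered in the same way in each coordinate.
There are finitely many chambers, each is an open convex polytope in $\RR^{2n}$, and together they contain $\mu^n$-almost all tuples.

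Interchanging the two coordinates does not affect adjacency.
So each of the statements below has a counterpart with the coordinates interchanged, which we use without a separate proof.

\section{Frames}
\label{sec:frames}

The aim of this section is to find roots in a competing graphon that behave exactly like a well-chosen tuple of points in $U$.
We begin by restricting the values of the graphon.
The next lemma is a special case of a result of Lov\'asz and Szegedy~\cite{LovS10}, and we include its short proof.

\begin{lemma}
\label{lm:zeroone}
There exists $K_0$ such that every graphon that is $K_0$-equivalent to $U$ takes values in $\{0,1\}$ almost everywhere.
\end{lemma}

\begin{proof}
Choose $m$ with $((2m)!)^2<2^{m^2}$ and let $K_0=2m$.
In $U$, the adjacencies among points $z_1,\ldots,z_m,z'_1,\ldots,z'_m$ with distinct coordinates are determined by two linear orders.
Hence some set $E\subseteq\{1,\ldots,m\}^2$ never occurs as the set of pairs $(i,j)$ with $z_i$ adjacent to $z'_j$.
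The integral
\[\int\prod_{(i,j)\in E}W(z_i,z'_j)\prod_{(i,j)\notin E}\big(1-W(z_i,z'_j)\big)\]
is a linear combination of densities of graphs with $2m$ vertices.
It is zero for $U$, and so it is zero for every graphon $W$ that is $K_0$-equivalent to $U$.
Suppose that the set of pairs on which $\delta\le W\le1-\delta$ has measure $\tau>0$ for some $\delta>0$.
By two applications of Jensen's inequality, all the pairs $(z_i,z'_j)$ lie in this set with probability at least $\tau^{m^2}$.
The integral is then at least $(\delta\tau)^{m^2}$, a contradiction.
\end{proof}

A \emph{cluster} is a set of ten points whose pattern is the permutation
\[2\;\;4\;\;6\;\;8\;\;10\;\;1\;\;3\;\;5\;\;7\;\;9.\]
A subset of a cluster that is consecutive in both coordinates has at most one point or is the whole cluster.
Indeed, if it lies within the first five or within the last five positions, then all its values have the same parity; otherwise, it contains the values $1$ and $10$.

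Place one cluster in each occupied cell in such a way that the bounding rectangles of different clusters have disjoint projections to each axis.
Let $n$ be the total number of these points, and let $\cC$ be the chamber of the resulting $n$-tuple.
The elements of $\cC$ are called \emph{frames}.
Every frame consists of clusters with the properties just listed.

The first coordinates of the points of a frame cut $(0,1)$ into $n+1$ open intervals, which we call \emph{$x$-slabs}.
The \emph{$y$-slabs} are defined using the second coordinates.
A slab is \emph{bounded} by the one or two frame points that give its endpoints.
Each slab is crossed by at most one grid line, since every row and every column contains a cluster.
A $y$-slab is an \emph{inner} slab of a cluster if it is bounded by two points of the cluster and neither of them is its lowest or highest point.
Every cluster has seven inner $y$-slabs.

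A \emph{box} is a product $J\times H$ of an $x$-slab and a $y$-slab.
All points of a box have the same neighbors in the frame, and the box is \emph{visible} if no other box has this set of neighbors.
Visibility does not depend on the choice of the frame in $\cC$.
If the points of a frame $a$ are taken as the roots, then the indicator of a visible box is an expression of size one, namely a product of factors $U(z,a_j)$ and $1-U(z,a_j)$.

\begin{lemma}
\label{lm:visible}
Let $H$ be an inner $y$-slab of a cluster, bounded by the points $c$ and $c'$.
If an $x$-slab $J$ is bounded by neither $c$ nor $c'$, then $J\times H$ is visible.
In particular, for every $x$-slab $J$ and every cluster, at least three inner $y$-slabs $H$ of the cluster give a visible box $J\times H$.
\end{lemma}

\begin{proof}
Suppose that a different box $J'\times H'$ has the same neighbors in the frame.
Let $D_x$ be the set of frame points whose first coordinate lies between $J$ and $J'$, and let $D_y$ be the set of those whose second coordinate lies between $H$ and $H'$.
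A frame point is adjacent to exactly one of the two boxes if and only if it belongs to exactly one of $D_x$ and $D_y$.
Hence $D_x=D_y$, and this set is non-empty because the boxes are different.

The set $D_y$ contains exactly one of $c$ and $c'$, say $c$.
Its intersection with the cluster is consecutive in both coordinates and misses $c'$, so this intersection is $\{c\}$.
The frame points immediately above and immediately below $c$ both belong to the cluster, and therefore $D_y=\{c\}$.
Now $D_x=\{c\}$ means that $J$ is bounded by $c$, a contradiction.

For the last statement, note that $J$ is bounded by at most two points, and each of them bounds at most two of the seven inner slabs.
\end{proof}

\begin{lemma}
\label{lm:injective}
A frame is determined by the $\mu$-measures of its visible boxes.
\end{lemma}

\begin{proof}
Fix a row $i$ and a cluster in this row.
For an inner $y$-slab $H$ of the cluster and any $x$-slab $J$, we have $\mu(J\times H)=|H|\,\gamma_i(J)$.

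Let $H$ and $H'$ be two inner $y$-slabs of the cluster.
The points of the cluster bound eleven $x$-slabs $J$, and $\gamma_i(J)>0$ for each of them.
At most eight of these are bounded by a point that bounds $H$ or $H'$.
By Lemma~\ref{lm:visible}, both $J\times H$ and $J\times H'$ are visible for any of the remaining ones, so the ratio $|H|/|H'|$ is determined.

Every $x$-slab forms a visible box with some inner $y$-slab of the cluster.
It follows that the numbers $\gamma_i(J)$ are determined up to a factor that does not depend on $J$.
They sum to one by \eqref{eq:marginals}, so they are determined exactly.
Using \eqref{eq:marginals} again, we obtain the length $|J|=\sum_ih_i\gamma_i(J)$ of each $x$-slab.
This gives the first coordinates of the frame, and the second coordinates are found in the same way.
\end{proof}

We need three facts on the dimension of semialgebraic sets~\cite[Section~2.8]{BocCR98}.
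A semialgebraic set has the same dimension as its Zariski closure.
The image of a semialgebraic set under a polynomial map is semialgebraic; its dimension is at most that of the original set, with equality if the map is injective on the set.
Finally, if $S$ is semialgebraic and non-empty, and $\overline S$ is its Euclidean closure, then $\dim(\overline S\setminus S)<\dim S$.

\begin{theorem}
\label{thm:frame}
For every $k\ge1$, there exists $K$ with the following property.
If a $\{0,1\}$-valued graphon $W$ on $\Omega$ is $K$-equivalent to $U$, then there exist $r\in\Omega^n$ and a frame $a$ such that $(W,r)$ and $(U,a)$ are $k$-equivalent.
\end{theorem}

\begin{proof}
Let $\Theta_W(r)\in[0,1]^N$ be the vector of the rooted densities at $r$ of all graphs with $n$ roots and at most $k$ further vertices.
We have to show that $\Theta_W(r)\in\Theta_U(\cC)$ for some $r$.

The map $\Theta_U$ is polynomial on each chamber.
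To see this, cut the square by the grid lines and by the horizontal and vertical lines through the roots.
On a chamber, the side lengths of the resulting rectangles are affine functions of the roots.
So the probability of any given assignment of the non-root vertices to the rectangles is a polynomial.
Conditioned on the assignment, all coordinates are independent and uniform in their intervals, and the probability that the required edges are present is constant on the chamber.

Let $Z\subseteq\RR^N$ be the Zariski closure of the union of the images of all chambers under $\Theta_U$.
Then $\dim Z\le2n$.
The measure of each visible box is a linear function of $\Theta_U$, so $\Theta_U$ is injective on $\cC$ by Lemma~\ref{lm:injective}, and $\dim\Theta_U(\cC)=2n$.
Put $S=Z\setminus\Theta_U(\cC)$.
The set $\Theta_U(\cC)\cap\overline S$ is contained in $\overline S\setminus S$, which has dimension less than $2n$.
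Hence there is an open ball $O$ centered at a point of $\Theta_U(\cC)$ such that
\begin{equation}
\label{eq:ball}
O\cap Z\subseteq\Theta_U(\cC).
\end{equation}

Choose a polynomial $f$ whose real zero set is $Z$, and a continuous function $b\ge0$ that is positive at the center of $O$ and zero outside $O$.
As $\Theta_U$ is continuous on the open set $\cC$, the number $\beta=\int b(\Theta_U)\dd\mu^n$ is positive.
Choose a polynomial $g$ with $|g-b|\le\beta/3$ on $[0,1]^N$.
The integrals of $f(\Theta_W)^2$ and $g(\Theta_W)$ over $\Omega^n$ are fixed linear combinations of subgraph densities of $W$.
Let $K$ be the largest order of a graph that appears in them.

If $W$ is $K$-equivalent to $U$, then the first integral is zero, so $\Theta_W(r)\in Z$ for almost every $r$.
The second integral is at least $2\beta/3$, so the integral of $b(\Theta_W)$ is at least $\beta/3$, and $\Theta_W(r)\in O$ on a set of positive measure.
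The theorem now follows from \eqref{eq:ball}.
\end{proof}

\section{Coordinates in a step permuton}
\label{sec:coordinates}

This section deals with the rooted graphon $(U,a)$ for a fixed frame $a$.
The grid lines and the horizontal and vertical lines through the points of the frame cut the square into open rectangles.
Those that lie in occupied cells are called \emph{pieces}.
We write a piece as $A=I_A\times I'_A$.
For two pieces $A$ and $B$, the intervals $I_A$ and $I_B$ are equal or disjoint.
The cell containing $A$ has at least eleven pieces $C$ with $I_C=I_A$.

The indicator of a piece need not be an expression.
We show that a polynomial weight supported on the piece is one, and so are the two coordinates.
The coefficients of these expressions depend on $a$, but their sizes are bounded.

\begin{lemma}
\label{lm:weights}
For every piece $A$, there are expressions $\xi_A$, $\eta_A$ and $\omega_A$ with one free variable $z=(x,y)$, of size at most an absolute constant, such that the following holds in $(U,a)$.
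\begin{itemize}
\item On $A$, we have $\xi_A=x$, $\eta_A=y$ and $\omega_A=p_A(x)q_A(y)$, where $p_A$ and $q_A$ are polynomials of degree at most five that are positive on $I_A$ and $I'_A$, respectively.
\item On every other piece, $\omega_A=0$.
\end{itemize}
Moreover, if $A$ and $C$ lie in the same cell, then $I_A=I_C$ implies $p_A=p_C$, and $I'_A=I'_C$ implies $q_A=q_C$.
\end{lemma}

\begin{proof}
Let $J\times H$ be the box that contains $A$.
For $x\in J$ and a row $i$, put $g_i(x)=\gamma_i\big(J\cap(0,x)\big)$.
By Lemma~\ref{lm:visible}, the row $i$ contains at least two $y$-slabs $Y\ne H$ such that $J\times Y$ is visible.
For such a slab, the measure
\[m_Y(z)=\int_{J\times Y}U(z,w)\dd\mu(w)\]
of the neighborhood of $z$ in $J\times Y$ is an expression of size two.
If $z=(x,y)\in J\times H$, then
\begin{equation}
\label{eq:ruler}
m_Y(z)=\begin{cases}|Y|\,g_i(x)&\mbox{if $Y$ is above $H$,}\\ |Y|\,\big(\gamma_i(J)-g_i(x)\big)&\mbox{if $Y$ is below $H$.}\end{cases}
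\end{equation}
So each $g_i(x)$ agrees on $J\times H$ with an expression of size two.
By \eqref{eq:marginals}, we have $x=\inf J+\sum_ih_ig_i(x)$ on $J$, which defines $\xi_A$.

We next find an expression $f$ that singles out $I_A$ within $J$.
If no grid line crosses $J$, then $I_A=J$ and we take $f=1$.
Otherwise, let the line be $x=s$.
The two columns that meet there have different densities in some row $i$, so $g_i$ is a continuous function that is affine on either side of $s$ and has two different slopes.
Hence $\max\{s-x,0\}$ and $\max\{x-s,0\}$ are linear combinations of $1$, $x$ and $g_i(x)$ on $J$.
Let $f$ be an expression that agrees on $J\times H$ with the one of these two functions that is positive on $I_A$.

Now let $i$ be the row that contains $A$.
Take two different slabs $Y_1$ and $Y_2$ as above in this row, and define
\[\theta=\prod_{j=1}^2\frac{m_{Y_j}\big(\mu(J\times Y_j)-m_{Y_j}\big)}{|Y_j|^2}.\]
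Suppose that $z=(x,y)$ lies in a piece and $x\notin J$.
Then $y\notin Y_j$ for some $j$, so $z$ is adjacent to all points of $J\times Y_j$ or to none of them, and $\theta(z)=0$.
On the other hand, \eqref{eq:ruler} shows that
\[\theta(z)=g_i(x)^2\big(\gamma_i(J)-g_i(x)\big)^2\qquad\mbox{for $z\in A$.}\]
This is positive, because $g_i$ is affine with positive slope on $I_A$.
Consequently, $\theta f$ agrees on $A$ with a polynomial $p_A(x)$ of degree at most five that is positive on $I_A$ and depends only on $I_A$ and $i$.

Define $\eta_A$, $f'$, $\theta'$ and $q_A$ in the same way with the coordinates interchanged, and let $\omega_A=\theta\theta'ff'$.
The product $\theta\theta'$ vanishes on the pieces outside $J\times H$, and $ff'$ vanishes on the pieces in $J\times H$ other than $A$.
\end{proof}

For a piece $A$, we define the polynomial
\[P_A(x)=\frac{\int_{\inf I_A}^xp_A(s)^2\dd s}{\int_{I_A}p_A(s)^2\dd s},\]
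and we define $Q_A(y)$ in the same way from $q_A$ and $I'_A$.
The degree of $P_A$ is at most eleven.
It is strictly increasing on the whole real line, and it maps the closure of $I_A$ onto $[0,1]$.

\section{Reconstruction of the permuton}
\label{sec:recon}

Throughout this section, $W$ is a $\{0,1\}$-valued graphon on $(\Omega,\nu)$, and $(W,r)$ is $k$-equivalent to $(U,a)$ for a frame $a$.
Every expression used below is obtained from those of Lemma~\ref{lm:weights} by a bounded number of multiplications, integrations and substitutions into polynomials of degree at most eleven.
Their sizes are thus bounded independently of $a$ and $W$.
We take $k$ to be twice such a bound, so that Lemma~\ref{lm:transfer} applies to all of them.

For a piece $A$, evaluate the expressions of Lemma~\ref{lm:weights} in $(W,r)$, and let $\Omega_A$ be the set of $z\in\Omega$ with $\omega_A(z)\ne0$.
If $A\ne B$, then $\omega_A\omega_B$ vanishes almost everywhere in $U$, and hence in $W$.
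After discarding a null set, the sets $\Omega_A$ are therefore disjoint.
For $z\in\Omega_A$, define
\[\varphi(z)=\big(x(z),y(z)\big)=\big(\xi_A(z),\eta_A(z)\big).\]
We do not yet know that the sets $\Omega_A$ cover almost all of $\Omega$; this will come out at the very end.

Lemma~\ref{lm:transfer} gives two rules for the expressions that we consider.
\begin{itemize}
\item[(R1)] If $f(z)$ agrees on $A$ with a polynomial $R(x,y)$ in $U$, then $f(z)=R(\varphi(z))$ for almost every $z\in\Omega_A$.
\item[(R2)] If $f(z,z')$ vanishes almost everywhere on $A\times B$ in $U$, then it vanishes almost everywhere on $\Omega_A\times\Omega_B$.
\end{itemize}
The first rule is obtained from the expression $\omega_A\cdot(f-R(\xi_A,\eta_A))$, and the second from $\omega_A(z)\omega_B(z')f(z,z')$.
In particular, (R1) yields that
\begin{equation}
\label{eq:omega}
\omega_A(z)=p_A(x(z))\,q_A(y(z))\qquad\mbox{for almost every $z\in\Omega_A$.}
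\end{equation}

The number $\kappa_A=\int\omega_A^2$ is positive and is the same in both graphons.
In either of them, let $\rho_A$ be the probability measure with density $\omega_A^2/\kappa_A$.
In $U$, the coordinates of a $\rho_A$-random point are independent, and their distribution functions on $I_A$ and $I'_A$ are $P_A$ and $Q_A$.

Let $A$ and $C$ be different pieces with $I_A=I_C$.
In either graphon, we write $N_{AC}(z)$ for the set of neighbors of $z$ if $C$ lies above $A$, and for the set of non-neighbors of $z$ if $C$ lies below $A$.
In $U$, if $z\in A$, then up to a null set $N_{AC}(z)\cap C$ consists of the points of $C$ to the left of $z$.

\begin{lemma}
\label{lm:nested}
Let $A$, $B$ and $C$ be pieces with $I_A=I_B=I_C$ and $C\notin\{A,B\}$.
For almost every $(z,z')\in\Omega_A\times\Omega_B$,
\begin{align}
\rho_C\big(N_{AC}(z)\big)&=P_C(x(z)),\label{eq:mass}\\
\rho_C\big(N_{BC}(z')\setminus N_{AC}(z)\big)&=\max\big\{P_C(x(z'))-P_C(x(z)),\,0\big\}.\label{eq:diff}
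\end{align}
Moreover, for every piece $A$, the point $\varphi(z)$ lies in the closure of $A$ for almost every $z\in\Omega_A$.
\end{lemma}

\begin{proof}
The left sides of \eqref{eq:mass} and \eqref{eq:diff} are expressions.
The identity \eqref{eq:mass} holds on $A$ in $U$, so it follows from (R1), and so does its analogue for $B$.
Let $L$ be the left side of \eqref{eq:diff}, and let $\bar L=\rho_C(N_{AC}(z)\setminus N_{BC}(z'))$.
In $U$, the two sets are nested within $C$, so $L\bar L=0$ on $A\times B$.
By (R2), $L\bar L=0$ almost everywhere on $\Omega_A\times\Omega_B$.
Both $L$ and $\bar L$ are non-negative, and $L-\bar L=P_C(x(z'))-P_C(x(z))$ by \eqref{eq:mass}.
This proves \eqref{eq:diff}.

For the last statement, choose any piece $C\ne A$ with $I_C=I_A$.
The left side of \eqref{eq:mass} belongs to $[0,1]$.
Since $P_C$ is strictly increasing on $\RR$, the number $x(z)$ lies in the closure of $I_A$.
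The same argument applies to $y(z)$.
\end{proof}

The two coordinates determine adjacency whenever there is no tie.

\begin{lemma}
\label{lm:adjacency}
Let $A$ and $B$ be pieces, possibly equal.
For almost every $(z,z')\in\Omega_A\times\Omega_B$ such that $x(z)\ne x(z')$ and $y(z)\ne y(z')$, we have $W(z,z')=U(\varphi(z),\varphi(z'))$.
\end{lemma}

\begin{proof}
If $I_A=I_B$, choose a piece $C\notin\{A,B\}$ with $I_C=I_A$, and let $L$ and $\bar L$ be the expressions from the previous proof.
Otherwise, let $(L,\bar L)=(1,0)$ if $I_A$ lies to the left of $I_B$, and $(L,\bar L)=(0,1)$ if it lies to the right.
By Lemma~\ref{lm:nested}, the following holds for almost all the pairs in the statement: $L>0=\bar L$ if $x(z)<x(z')$, and $\bar L>0=L$ if $x(z)>x(z')$.
The same is true in $U$ on $A\times B$.
Define $M$ and $\bar M$ analogously for the second coordinate.
In $U$, the expressions
\[W(z,z')\big(LM+\bar L\bar M\big)\qquad\mbox{and}\qquad\big(1-W(z,z')\big)\big(L\bar M+\bar LM\big)\]
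vanish almost everywhere on $A\times B$.
By (R2), they vanish almost everywhere on $\Omega_A\times\Omega_B$.
The first one shows that $W(z,z')=0$ if the two coordinates order $z$ and $z'$ in the same way, and the second one shows that $W(z,z')=1$ otherwise.
\end{proof}

We now determine the distribution of the coordinates.
The marginals are handled by integrating the square of a difference of distribution functions, in the manner of~\cite{Hoe48,KraP13}.
Theorem~\ref{thm:sum} then shows that the coordinates are independent.

\begin{lemma}
\label{lm:measure}
For every piece $A$, the map $\varphi$ sends the restriction of $\nu$ to $\Omega_A$ to the restriction of $\mu$ to $A$.
\end{lemma}

\begin{proof}
Choose a piece $C\ne A$ in the cell of $A$ with $I_C=I_A$; note that $P_C=P_A$ by Lemma~\ref{lm:weights}.
Let $z$ and $z'$ be independent $\rho_A$-random points of $\Omega$, and put $u=P_A(x(z))$ and $u'=P_A(x(z'))$.
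By Lemma~\ref{lm:nested} with $B=A$, the variables $u$ and $u'$ take values in $[0,1]$, and $u$, $u^2$ and $|u-u'|$ agree almost surely with expressions in $z$ and $z'$.
Their expectations are integrals of expressions, so they are the same as in $U$, where $u$ is uniform on $[0,1]$.
Thus
\[\EE u=\frac12,\qquad\EE u^2=\frac13,\qquad\EE|u-u'|=\frac13,\]
and consequently $\EE\max\{u,u'\}=2/3$.
If $D$ is the distribution function of $u$, then
\[\int_0^1\big(D(s)-s\big)^2\dd s=\EE\big(1-\max\{u,u'\}\big)-\EE\big(1-u^2\big)+\frac13=0.\]
So $u$ is uniform on $[0,1]$, and by symmetry so is $v=Q_A(y(z))$.
In other words, the distribution of $(u,v)$ is a permuton, which we denote by $\sigma$.

In particular, two independent $\rho_A$-random points almost surely differ in both coordinates.
Since $P_A$ and $Q_A$ are strictly increasing, Lemma~\ref{lm:adjacency} shows that the graph induced by $W$ on four independent $\rho_A$-random points has the same distribution as the graph induced by $W_\sigma$ on four independent $\sigma$-random points.
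The probability that all degrees of this graph have the same parity is the integral of an expression, namely of $\kappa_A^{-4}\prod_{j=1}^4\omega_A(z_j)^2$ multiplied by a polynomial in the six values $W(z_i,z_j)$.
It is therefore the same as in $U$.
There the pair $(u,v)$ has distribution $\lambda$, so the probability is $1/3$.
By Theorem~\ref{thm:sum}, we get $\sigma=\lambda$.

It follows that $\varphi$ sends the measure $\rho_A$ of $W$ to the measure $\rho_A$ of $U$.
By \eqref{eq:omega}, this means that the image of $\nu|_{\Omega_A}$ and the measure $\mu|_A$ become equal after multiplication by $p_A(x)^2q_A(y)^2$.
This function is non-zero almost everywhere with respect to each of the two measures, by the definition of $\Omega_A$ and by Lemma~\ref{lm:weights}.
Hence the two measures are equal.
\end{proof}

\begin{theorem}
\label{thm:recon}
There exists $k$ such that if $a$ is a frame and a rooted graphon $(W,r)$ is $k$-equivalent to $(U,a)$, then $W$ is equivalent to $U$.
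\end{theorem}

\begin{proof}
Let $k$ be as at the beginning of this section.
The sets $\Omega_A$ are disjoint, and Lemma~\ref{lm:measure} gives
\[\sum_A\nu(\Omega_A)=\sum_A\mu(A)=1.\]
So $\varphi$ is defined almost everywhere on $\Omega$, and it sends $\nu$ to $\mu$.
As $\mu$ has uniform marginals, almost all pairs $(z,z')$ differ in both coordinates.
By Lemma~\ref{lm:adjacency}, $W(z,z')=U(\varphi(z),\varphi(z'))$ almost everywhere on $\Omega^2$.
Therefore $t(F,W)=t(F,U)$ for every graph $F$.
\end{proof}

It remains to deduce the two results announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k$ from Theorem~\ref{thm:recon} and the corresponding $K$ from Theorem~\ref{thm:frame}.
We may assume that $K$ is at least the number $K_0$ from Lemma~\ref{lm:zeroone}.
Let $W$ be a graphon that is $K$-equivalent to $U=W_\mu$.
After a change on a null set, $W$ is $\{0,1\}$-valued.
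Theorem~\ref{thm:frame} provides roots $r$ and a frame $a$ such that $(W,r)$ and $(U,a)$ are $k$-equivalent, and Theorem~\ref{thm:recon} shows that $W$ is equivalent to $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $K$ be given by Theorem~\ref{thm:main} for $\mu=\lambda$, and define
\[\Phi(G)=\sum_F\big(t(F,G)-t(F,W_\lambda)\big)^2,\]
where $F$ ranges over the graphs with at most $K$ vertices.
The square of the density of $F$ is the density of two disjoint copies of $F$, and the one-vertex graph has density one.
So $\Phi$ is a linear combination of subgraph densities.
Clearly, (a) and (b) are equivalent, and (c) implies (a).

Assume (a).
Every sequence of graphs has a subsequence that converges to a graphon~\cite{Lov12}, and every such limit of $(G_i)_{i\in\NN}$ is equivalent to $W_\lambda$ by the choice of $K$.
Hence $(G_i)_{i\in\NN}$ converges to $W_\lambda$.
Take any quasirandom sequence of permutations $\Pi_i$ of orders $n_i$; their inversion graphs also converge to $W_\lambda$.
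If two sequences of graphs with the same orders $n_i\to\infty$ converge to the same $\{0,1\}$-valued graphon, then their vertices can be matched so that the $i$-th graphs differ in $o(n_i^2)$ pairs~\cite{Pik10}.
This gives (c).
\end{proof}

\end{document}
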